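\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,right=2.5cm,left=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MI}{\mathbf{I}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\dw}{\mathsf{d}}
\newcommand{\wtau}{\widetilde{\tau}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the $L^q$ spectrum dichotomy for M\"obius iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Usuki proved a dichotomy for the $L^q$ spectrum $\tau(q)$ of a stationary measure of a strongly Diophantine M\"obius iterated function system: either $\tau(q)$ has its expected value for all $q>1$, or it has this value up to some $q_0>1$ and equals $\alpha q$ from there on. We prove this theorem, under the same hypotheses, from elementary properties of Shannon entropy. A change of measure turns the $L^q$ problem into two bounds on mutual information, and one piecewise linear test function replaces the inverse theorem for convolutions. The proof needs no additive combinatorics, multifractal analysis or thermodynamic formalism.
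\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background on the $L^q$ dimension of stationary measures}

Let $\nu$ be a compactly supported probability measure on $\R$, and let $\D_k$ be the partition of $\R$ into half-open dyadic intervals of length $2^{-k}$. With logarithms to base $2$, put
\[
Z_k=\sum_{I\in\D_k}\nu(I)^q,\qquad
\tau(q)=\liminf_{k\to\infty}\frac{-\log Z_k}{k},\qquad
\alpha_\infty=\liminf_{k\to\infty}\frac{-\log\max_{I\in\D_k}\nu(I)}{k}.
\]
For $q>1$, we call $\tau(q)$ the {\it $L^q$ spectrum} and $\tau(q)/(q-1)$ the {\it $L^q$ dimension} of $\nu$. The number $\alpha_\infty$ is its {\it Frostman exponent}. The function $\tau$ is concave, hence continuous. All these quantities are invariant under bi-Lipschitz maps.

For stationary measures of iterated function systems (IFSs) with overlaps, the modern theory starts with Hochman \cite{Hoc14}. He computed the Hausdorff dimension of exponentially separated self-similar measures by means of an inverse theorem for entropy. Hochman and Solomyak \cite{HS17} treated M\"obius maps. Shmerkin \cite{Shm19} computed the $L^q$ dimensions in the self-similar case by means of an inverse theorem for $L^q$ norms, which rests on the asymmetric Balog--Szemer\'edi--Gowers theorem and on work of Bourgain.

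Usuki \cite{Usu25} found that the analogue of Shmerkin's formula can fail for M\"obius maps, and determined the only way in which it can fail. His proof combines Shmerkin's inverse theorem with a porosity lemma for $L^q$ norms, a discretized slicing lemma and a flattening theorem. We know of no other proof.

Two later developments are related. Shmerkin and Usuki \cite{SU26} adapted the machinery of \cite{Shm19} to Markov-driven measures, for which they obtain lower bounds under Diophantine and transversality assumptions. The exact overlaps conjecture, which concerns the Hausdorff dimension of self-similar measures on $\R$, was settled in \cite{Ope26} and \cite{KK26}. None of the results mentioned so far is used below.

\subsection{M\"obius IFSs}\label{sec:setting}

Let $\A=\{A_i\}_{i\in\I}$ be a finite family in $G=\SL_2(\R)$ with $|\I|\geq2$, and let $p=(p_i)_{i\in\I}$ be a probability vector with positive entries. For a word $u=i_1\cdots i_k$, write $|u|=k$, $A_u=A_{i_1}\cdots A_{i_k}$ and $p_u=p_{i_1}\cdots p_{i_k}$. Let $g_u$ be the M\"obius map of $\RP^1=\R\cup\{\infty\}$ defined by $A_u$.

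The family is {\it uniformly hyperbolic} if $\|A_u\|\geq c\beta^{|u|}$ for all $u$, with constants $c>0$ and $\beta>1$. We assume this throughout. By \cite[Theorem 2.2]{ABY10}, there is then a non-empty open set $U\subsetneq\RP^1$, a finite union of intervals with disjoint closures, such that $g_i\overline U\subset U$ for all $i$. The {\it attractor} is the non-empty compact set $K\subset U$ with $K=\bigcup_ig_iK$. The {\it stationary measure} is the probability measure $\nu$ on $U$ with $\nu=\sum_ip_ig_i\nu$. Its support is $K$.

For $q>1$, the pressure
\[
\Psi_q(s)=\lim_{k\to\infty}\frac1k\log\sum_{|u|=k}p_u^q\|A_u\|^{2s}\qquad(s\geq0)
\]
is continuous, strictly increasing, unbounded, and negative at $0$. Its zero is denoted by $\wtau(q)$.

Let $d_G$ be a left-invariant Riemannian distance on $G$. The family is {\it strongly Diophantine} if there is $c>0$ such that $d_G(A_u,A_v)\geq c^{|u|}$ for all distinct words $u,v$ of equal length. Near the identity $d_G$ is comparable to the norm distance, and $\|A_u^{-1}A_v-{\rm Id}\|\leq\|A_u\|\|A_u-A_v\|$. So the condition gives a constant $C$ with
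\begin{equation}\label{eq:dioph}
\|A_u-A_v\|\geq2^{-C|u|}\qquad(u\neq v,\ |u|=|v|).
\end{equation}

Since $g_i\overline U\subset U\neq\RP^1$, we have $\overline U\neq\RP^1$. Conjugating $\A$ by a rotation and a dilation, we may therefore assume
\[
\overline U\subset\R,\qquad K^+:=K+[-1,1]\subset U.
\]
This preserves uniform hyperbolicity, (\ref{eq:dioph}) and $\wtau$. By bi-Lipschitz invariance, $\tau$ and $\alpha_\infty$ may be computed in this coordinate.

\subsection{The main theorem}

The following is \cite[Theorem 1.8]{Usu25}.

\begin{thm}[The main theorem]\label{thm:main}
Suppose that $\A$ is uniformly hyperbolic and strongly Diophantine, and that $K$ has more than one point. Then the $L^q$ spectrum of $\nu$ satisfies exactly one of the following.
\begin{enumerate}
\item[(I)] $\tau(q)=\min\{\wtau(q),q-1\}$ for all $q>1$.
\item[(II)] For some $q_0>1$ and $0<\alpha<1$,
\[
\tau(q)=\min\{\wtau(q),q-1\}\quad(1<q<q_0),\qquad\tau(q)=\alpha q\quad(q\geq q_0).
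\]
\end{enumerate}
\end{thm}

We deduce it from the formula
\begin{equation}\label{eq:formula}
\tau(q)=\min\{\wtau(q),\ q-1,\ \alpha_\infty q\}\qquad(q>1).
\end{equation}
The inequality $\leq$ is easy. The task is to prove $\tau(q)\geq\wtau(q)$ when $\tau(q)<q-1$ and $\tau(q)<\alpha_\infty q$. We fix $q>1$ and abbreviate $\tau=\tau(q)$ and $\wtau=\wtau(q)$.

\subsection{About the proof: the tilting lemma}

For $n\geq1$, let $\Omega_n$ be the set of words $u$ that satisfy $\|A_u\|^2\geq2^n$ and have no proper prefix with this property. Every infinite word has exactly one prefix in $\Omega_n$, so
\begin{equation}\label{eq:stop}
\nu=\sum_{u\in\Omega_n}p_u\,g_u\nu.
\end{equation}
For $u\in\Omega_n$ we have $\|A_u\|^2\asymp2^n$ and $|u|=O(n)$.

Fix an integer $R\geq3$ and put $N=Rn$ and $m=N-n$. We let $n\to\infty$ through the factorials, so that every fixed integer eventually divides $m$. Write $(u,Y)$ for the coordinates on $\Omega_n\times K$, and put
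\[
X=g_uY.
\]
Let $X_k$ and $Y_k$ denote the elements of $\D_k$ that contain $X$ and $Y$. Under the product measure $P=(p_u)_{u\in\Omega_n}\times\nu$, the law of $X$ is $\nu$. Hence
\[
dQ=\frac{\nu(X_N)^{q-1}}{Z_N}\,dP
\]
is a probability measure. {\it From now on, $(u,Y)$ has law $Q$.} We write $\theta,\rho,\lambda$ for the laws of $u,Y,X$, and $H,\MI,\KL$ for entropy, mutual information and relative entropy.

\begin{lem}[The tilting lemma]\label{lem:tilt}
As $n\to\infty$,
\begin{enumerate}
\item[(i)] $\MI(u;Y)=o(n)$ and $\MI(u;X_N\mid X_n)=o(n)$;
\item[(ii)] $q\,\KL(\rho\|\nu)+(q-1)H(Y_m)=\tau m+o(n)$;
\item[(iii)] $(q-1)H(u\mid X_n)\geq(\wtau-\tau)n-o(n)$.
\end{enumerate}
\end{lem}

The measure $Q$ is the optimizer in the classical variational formula for R\'enyi entropy (see \cite{EH14}). The lemma follows by expanding that formula with the chain rule.

\subsection{About the proof: the rigidity theorem}

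Part (i) of the tilting lemma says that, at most scales, conditioning on $u$ changes neither the shape of $\rho$ near $Y$ nor the shape of $\lambda$ near $X$. Given $u$, these two shapes agree, because $g_u$ is almost affine. Thus $Y$ reveals the shape of $\lambda$ near $X$. If $\tau<q-1$, this shape has a sharp peak, and a shape with a sharp peak cannot occur at two slightly different positions. So $Y$ nearly determines $X$, in the following sense.

\begin{thm}[The rigidity theorem]\label{thm:rigid}
If $\tau<q-1$, then $H(X_N\mid X_n,Y)=o(n)$.
\end{thm}

If $R$ is large, the Diophantine condition lets us read $u$ from $(X_N,Y)$, unless $Y$ is close to one of two exceptional points attached to a pair of words. The inequality $\tau<\alpha_\infty q$ makes this unlikely. Hence $H(u\mid X_n)=o(n)$, and part (iii) of the tilting lemma gives $\tau\geq\wtau$.

Several ideas here come from earlier work. The plan of showing that little information appears between the scales $2^{-n}$ and $2^{-Rn}$, and then using separation, is Hochman's \cite{Hoc14}; it is also the plan of \cite{HS17,Shm19,Usu25}. Our Lemma \ref{lem:peak} plays the role of entropy porosity in \cite{HS17}. Magnified pictures of a measure are used to prove rigidity under smooth maps in \cite{Hoc12}. Averaging over the position of a grid or an interval is used in \cite{Var19,KK26}. Entropy growth for dependent sums is derived from Hochman's inverse theorem in \cite[Section 3]{CIM26}. Kittle and Kogler \cite{KK26} also report a short self-contained proof of Hochman's theorem in their supplementary material; we have not compared it with Section \ref{sec:rigid}. The sources of the preliminary lemmas are given where they are proved.

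\subsection{Organization of the paper and notation}

Section \ref{sec:prelim} contains the elementary estimates on $g_u$ and $\nu$. Sections \ref{sec:tilt}, \ref{sec:rigid} and \ref{sec:main} prove Lemma \ref{lem:tilt}, Theorem \ref{thm:rigid} and Theorem \ref{thm:main}, respectively.

Constants in $O(\cdot)$ and $\asymp$ depend only on the IFS, $p$, $q$ and $R$. For an interval $I$, we write $|I|$ for its length and $aI$ for the concentric interval of length $a|I|$.

From information theory \cite{CT06} we use the chain rules, the data processing inequality, Pinsker's inequality $\|\eta-\eta'\|_{\rm TV}=O(\KL(\eta\|\eta')^{1/2})$, and Fano's inequality $H(u\mid v)\leq1+\PP(u\neq v)\log|\Omega|$ for $\Omega$-valued $u,v$. For probability measures $\eta,\eta'$ and a finite partition $\mathcal P$, data processing and Jensen's inequality give
\begin{equation}\label{eq:gibbs}
q\,\KL(\eta\|\eta')+(q-1)H(\eta,\mathcal P)\ \geq\ \sum_{E\in\mathcal P}\eta(E)\log\frac{\eta(E)}{\eta'(E)^q}\ \geq\ -\log\sum_{E\in\mathcal P}\eta'(E)^q.
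\end{equation}
Data processing for the partition $\{E,E^c\}$ gives
\begin{equation}\label{eq:event}
\eta(E)\log\frac1{\eta'(E)}\leq\KL(\eta\|\eta')+1.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Distortion and separation}

We start with the standard bounded distortion estimates.

\begin{lem}\label{lem:dist}
Let $u,v$ be words, $A_u=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $x,y\in K^+$. Then $|cy+d|\asymp\|A_u\|$, and
\[
|g_ux-g_uy|\asymp\|A_u\|^{-2}|x-y|,\qquad(\log g_u')'(y)=O(1),\qquad\|A_{uv}\|\asymp\|A_u\|\|A_v\|.
\]
\end{lem}

\begin{proof}
Since $g_uU\subset U\subset\R$, the pole of $g_u$ lies outside $U$, so its distance from $K^+$ is bounded below. Hence $|c|=O(|cy+d|)$, and then $|cy+d|\asymp|c|+|d|$. Since $g_u$ is uniformly bounded on $K^+$, we have $|ay+b|=O(|c|+|d|)$ there. Using two fixed values of $y$ gives $|a|+|b|=O(|c|+|d|)$. This proves the first estimate. The others follow from
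\begin{equation}\label{eq:mobius}
g_ux-g_uy=\frac{x-y}{(cx+d)(cy+d)},\qquad g_u'(y)=\frac1{(cy+d)^2},
\end{equation}
and the chain rule for $g_u\circ g_v$ at a point of $K$.
\end{proof}

The next lemma is the only place where (\ref{eq:dioph}) is used. The device of comparing $uv$ with $vu$ is taken from \cite[Section 6.2]{Usu25}.

\begin{lem}\label{lem:sep}
Suppose that $\A$ is strongly Diophantine. If $R$ is large enough, then for all large $n$ and all distinct $u,v\in\Omega_n$, the set
\[
F_{u,v}=\{y\in K:\ |g_uy-g_vy|\leq2^{-Rn}\}
\]
is covered by four elements of $\D_n$.
\end{lem}

\begin{proof}
The constants in this proof do not depend on $R$. Neither of $u,v$ is a prefix of the other, so $uv$ and $vu$ are distinct words of the same length $O(n)$. Put $B=(b_{ij})=A_u^{-1}A_v$. By (\ref{eq:dioph}),
\[
\|A_u(A_uB-BA_u)\|=\|A_{uv}-A_{vu}\|\geq2^{-O(n)}.
\]
Subtracting a scalar matrix from $B$ does not change the commutator, so $\|B-b_{11}{\rm Id}\|\geq2^{-O(n)}$. Thus the polynomial
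\[
f(y)=\det\left(A_u\tbinom y1,A_v\tbinom y1\right)=b_{21}y^2+(b_{22}-b_{11})y-b_{12}
\]
has a coefficient of modulus at least $2^{-O(n)}$.

By Lemma \ref{lem:dist}, $|f(y)|\asymp2^n|g_uy-g_vy|$ on $K$. So $F_{u,v}$ lies in the part of the convex hull of $K$ where $|f|\leq C2^{n-Rn}$, which is a union of at most two intervals. If one of them had length at least $2^{-n}$, Lagrange interpolation at its endpoints and midpoint would bound all coefficients of $f$ by $O(2^{3n-Rn})$. This is impossible for large $R$.
\end{proof}

\subsection{Moment sums of the stationary measure}

We will use the following observation several times. If finitely many measures $\eta_j$ satisfy $\sum_j\eta_j\leq3\nu$, and each has support of diameter $O(2^{-k})$, then
\begin{equation}\label{eq:group}
\sum_j\eta_j(\R)^q=O(Z_k).
\end{equation}
Indeed, assign each non-zero $\eta_j$ to some $I\in\D_k$ meeting its support. The total mass assigned to $I$ is at most $3\nu(CI)$ for a constant $C$. So the sum is at most $\sum_I(3\nu(CI))^q=O(Z_k)$.

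Part (i) of the next lemma is a form of the estimate behind \cite{PS00} and \cite[Proposition 4.13]{Shm19}; see also \cite[Section 2.5]{Usu25}. Part (ii) is also well known; compare \cite{FL09}.

\begin{lem}\label{lem:local}
{\rm(i)} If a half-open interval $I$ with $|I|\leq1$ is cut into $2^l$ equal half-open intervals $J$, where $l\geq1$, then
\[
\sum_J\nu(3J)^q=O(Z_l)\,\nu(3I)^q.
\]
{\rm(ii)} If $K$ has more than one point, then $\alpha_\infty>0$.
\end{lem}

\begin{proof}
Choose $k$ with $2^{-k}\asymp|I|$ such that $g_uK$ has diameter less than $|I|/2$ for all $u\in\Omega_k$. Let $S$ be the set of $u\in\Omega_k$ for which $g_uK$ meets $2I$. These sets $g_uK$ lie in $3I$, and every $3J$ lies in $2I$. So (\ref{eq:stop}) gives
\begin{equation}\label{eq:localsum}
\sum_{u\in S}p_u\leq\nu(3I),\qquad\nu(3J)=\sum_{u\in S}p_u\,\nu\bigl(K\cap g_u^{-1}(3J)\bigr).
\end{equation}
For fixed $u$, the sets $K\cap g_u^{-1}(3J)$ have diameter $O(2^{-l})$ and cover each point at most three times. By (\ref{eq:group}), the vector of their $\nu$-measures has $\ell^q$ norm $O(Z_l^{1/q})$. Now (i) follows from (\ref{eq:localsum}) and the triangle inequality in $\ell^q$.

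If the support $K$ of $\nu$ has two points, there is $c<1$ such that all sets of small enough diameter have measure at most $c$. For a fixed large $l$, (\ref{eq:localsum}) then gives $\nu(3J)\leq c\,\nu(3I)$. Iteration yields $\alpha_\infty\geq l^{-1}\log(1/c)$.
\end{proof}

\begin{cor}\label{cor:easy}
We have $Z_k=2^{-\tau k+o(k)}$ and $\tau\leq\min\{\wtau,q-1,\alpha_\infty q\}$.
\end{cor}

\begin{proof}
Summing Lemma \ref{lem:local} (i) over $I\in\D_k$ gives $Z_{k+l}=O(Z_kZ_l)$, so the first claim follows from Fekete's lemma. H\"older's inequality gives $\tau\leq q-1$, and $Z_k\geq\max_I\nu(I)^q$ gives $\tau\leq\alpha_\infty q$.

Let $0<s<\tau$. For each $k\geq0$, apply (\ref{eq:group}) to the measures $p_ug_u\nu$ with $|u|=j$ and $2^k\leq\|A_u\|^2<2^{k+1}$. This gives
\[
\sum_{|u|=j}p_u^q\|A_u\|^{2s}=O\Bigl(\sum_{k\geq0}2^{sk}Z_k\Bigr).
\]
The right side is finite and independent of $j$. Hence $\Psi_q(s)\leq0$, that is, $s\leq\wtau$.
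\end{proof}

\section{Proof of the tilting lemma}\label{sec:tilt}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
We have $Q(X_N=I)=\nu(I)^q/Z_N$ for $I\in\D_N$. Therefore
\[
\KL(Q\|P)=(q-1)\E\log\nu(X_N)-\log Z_N,\qquad H(X_N)=-q\,\E\log\nu(X_N)+\log Z_N,
\]
and so
\begin{equation}\label{eq:opt}
q\,\KL(Q\|P)+(q-1)H(X_N)=-\log Z_N=\tau N+o(n).
\end{equation}

We expand the two terms on the left. Since $P$ is a product,
\[
\KL(Q\|P)=\KL(\theta\|p)+\KL(\rho\|\nu)+\MI(u;Y),
\]
where $p$ now denotes $(p_u)_{u\in\Omega_n}$. Fix $y_0\in K$, and let $V$ be the element of $\D_n$ containing $g_uy_0$. It is a function of $u$. By Lemma \ref{lem:dist}, each of $V$ and $X_n$ determines the other up to $O(1)$ choices. In particular,
\begin{equation}\label{eq:Xn}
H(X_n\mid u)=O(1).
\end{equation}
Likewise, given $u$, each of $X_N$ and $Y_m$ determines the other up to $O(1)$ choices. Hence
\begin{align*}
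H(X_N)&=H(X_n)+\MI(u;X_N\mid X_n)+H(X_N\mid X_n,u)\\
&=H(V)+\MI(u;X_N\mid X_n)+H(Y_m\mid u)+O(1)\\
&\geq H(V)+\MI(u;X_N\mid X_n)+H(Y_m)-\MI(u;Y)-O(1).
\end{align*}
Put
\[
\Phi_1=q\,\KL(\theta\|p)+(q-1)H(V),\qquad\Phi_2=q\,\KL(\rho\|\nu)+(q-1)H(Y_m).
\]
When both expansions are inserted into (\ref{eq:opt}), the term $\MI(u;Y)$ receives the coefficient $q-(q-1)=1$. We obtain
\begin{equation}\label{eq:split}
\Phi_1+\Phi_2+\MI(u;Y)+(q-1)\MI(u;X_N\mid X_n)\leq\tau n+\tau m+o(n).
\end{equation}

Applying (\ref{eq:group}) to the measures $\sum_{u:\,g_uy_0\in I}p_ug_u\nu$, $I\in\D_n$, gives $\sum_IP(V=I)^q=O(Z_n)$. So (\ref{eq:gibbs}) and Corollary \ref{cor:easy} give $\Phi_1\geq\tau n-o(n)$ and $\Phi_2\geq\tau m-o(n)$. Comparison with (\ref{eq:split}) proves (i) and (ii), and also $\Phi_1=\tau n+o(n)$.

For (iii), let $0<s<\wtau$. Since $\Psi_q(s)<0$, the sum of $p_u^q\|A_u\|^{2s}$ over all words is a finite number $C_s$. Thus $\sum_{u\in\Omega_n}p_u^q\leq C_s2^{-sn}$. Using $H(u\mid X_n)\geq H(u)-H(V)-O(1)$, and (\ref{eq:gibbs}) for the partition of $\Omega_n$ into points, we get
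\[
\Phi_1+(q-1)H(u\mid X_n)\geq q\,\KL(\theta\|p)+(q-1)H(u)-O(1)\geq sn-\log C_s-O(1).
\]
Since $s<\wtau$ is arbitrary, (iii) follows.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:rigid}

For a half-open interval $J$, let $S_J$ be the increasing affine map that sends $J$ onto $[0,1)$. If $\eta(J)>0$, the {\it shape} of $\eta$ in $J$ is the probability measure $\eta^J=S_J(\eta|_J)/\eta(J)$. We compare shapes in the Kantorovich distance
\[
\dw(\eta,\eta')=\sup\left\{\left|\int\phi\,d\eta-\int\phi\,d\eta'\right|:\ \phi\text{ is $1$-Lipschitz}\right\}.
\]

\subsection{Matching the shapes in a random window}

Choose $t\in[0,m)$ and $\xi\in[0,1)$ uniformly, independently of each other and of $(u,Y)$. The {\it random window} around $Y$ is
\[
W=\bigl[Y-\xi2^{-t},\ Y+(1-\xi)2^{-t}\bigr)\subset K^+.
\]
Note that $S_WY=\xi$.

The window can also be drawn from a random grid. Fix an integer $l$ dividing $m$. Choose $t_0\in[0,l)$ and then $z\in[0,2^{-t_0})$ uniformly, independently of $(u,Y)$. For $0\leq j\leq m/l$, let $W_j$ be the half-open cell containing $Y$ of the grid $z+2^{-t_0-jl}\mathbb Z$. Thus $W_{j+1}$ is one of the $2^l$ equal parts of $W_j$. If $j$ is independent and uniform in $\{0,\dots,m/l-1\}$, then
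\begin{equation}\label{eq:grid}
(u,Y,W_j)\text{ has the same law as }(u,Y,W).
\end{equation}
Indeed, $t_0+jl$ is uniform in $[0,m)$, and given $u,Y,t_0,j$, the position of $Y$ in $W_j$ is uniform.

\begin{lem}\label{lem:match}
As $n\to\infty$, $\dw(\rho^W,\lambda^{g_uW})\to0$ in probability.
\end{lem}

\begin{proof}
Let $\rho_u$ and $\lambda_u=g_u\rho_u$ be the laws of $Y$ and $X$ given $u$. We show that each consecutive pair in the list
\[
\rho^W,\qquad\rho_u^W,\qquad\lambda_u^{g_uW},\qquad\lambda^{g_uW}
\]
is at distance $o(1)$ in probability.

{\it First pair.} Fix $l$. For every grid $(t_0,z)$, the chain rule and Lemma \ref{lem:tilt} (i) give
\begin{equation}\label{eq:tele}
\sum_{j<m/l}\MI(u;W_{j+1}\mid W_j)=\MI(u;W_{m/l})-\MI(u;W_0)\leq\MI(u;Y)=o(n).
\end{equation}
The $j$th term is the mean relative entropy between the probability vectors that $\rho_u^{W_j}$ and $\rho^{W_j}$ induce on $\D_l$. Average over $j$ and the grid. By (\ref{eq:grid}) and Pinsker's inequality, $\E\,\dw(\rho_u^W,\rho^W)\leq2^{-l}+o(1)$. As $l$ is arbitrary, this expectation tends to $0$.

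{\it Second pair.} The shape $\lambda_u^{g_uW}$ is the image of $\rho_u^W$ under $S_{g_uW}\circ g_u\circ S_W^{-1}$. This map fixes $0$ and has derivative $1+O(|W|)$ by Lemma \ref{lem:dist}. So the distance is $O(|W|)$, and $|W|\to0$ in probability.

{\it Third pair.} Let $W'=[X-\xi2^{-n-t},X+(1-\xi)2^{-n-t})$. Repeat the argument for the first pair with $X$ in place of $Y$ and all grids scaled by $2^{-n}$. The sum in (\ref{eq:tele}) is now
\[
\MI(u;X_N)-\MI(u;X_n)+O(l)=\MI(u;X_N\mid X_n)+O(l)=o(n).
\]
Hence $\dw(\lambda_u^{W'},\lambda^{W'})\to0$ in probability.

It remains to replace $W'$ by $g_uW$. Condition on $(u,Y)$. The endpoints $x<y$ of $W$ have law
\[
\frac1{m\ln2}\,\frac{dx\,dy}{(y-x)^2}
\]
on the set of intervals that contain $Y$ and have length between $2^{-m}$ and $1$. The law of $W'$ has the same density, on the intervals that contain $X$ and have length between $2^{-N}$ and $2^{-n}$. By (\ref{eq:mobius}), $g_u$ preserves $dx\,dy/(y-x)^2$, and $g_u'\asymp2^{-n}$ on $[Y-1,Y+1]$. So, for a constant $C$, the laws of $g_uW$ and $W'$ coincide on intervals of length between $C2^{-N}$ and $C^{-1}2^{-n}$. These have probability $1-O(1/m)$, so the two laws differ by $O(1/m)$ in total variation.
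\end{proof}

\subsection{Most shapes have a peak}

\begin{lem}\label{lem:peak}
Suppose that $\tau/(q-1)<\gamma<1$, and write $r=2^{-l}$. Then
\[
\lim_{l\to\infty}\ \limsup_{n\to\infty}\ \PP\bigl(\rho^W([\xi-r,\xi+r])<r^\gamma\bigr)=0.
\]
\end{lem}

\begin{proof}
Fix $l$ and a grid $(t_0,z)$, and put
\[
a_j=\frac{\rho(W_{j+1})}{\rho(W_j)},\qquad b_j=\frac{\nu(3W_{j+1})}{\nu(3W_j)}.
\]
These are almost surely positive. By (\ref{eq:grid}), it suffices to bound the average $\pi$ of $\PP(a_j<r^\gamma)$ over $0\leq j<m/l$, uniformly in the grid. Telescoping, (\ref{eq:gibbs}) and Lemma \ref{lem:tilt} (ii) give
\begin{equation}\label{eq:upper}
\sum_{j<m/l}\E\log\frac{a_j}{b_j^q}\leq\E\log\frac{\rho(W_{m/l})}{\nu(W_{m/l})^q}+H(W_0)\leq\tau m+o(n)+O(l).
\end{equation}

Given $W_j$, the cell $W_{j+1}$ is chosen with probability $a_j$. Summing over the possible cells, and using Lemma \ref{lem:local} (i) for the second bound, we find
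\[
\E\,\frac{b_j}{a_j}\leq3,\qquad\E\,\frac{b_j^q}{a_jZ_l}=O(1).
\]
Since $\log x\leq x$, we have
\begin{align*}
\log\frac{a_j}{b_j^q}&\geq-\log Z_l-\frac{b_j^q}{a_jZ_l}&&\text{always},\\
\log\frac{a_j}{b_j^q}&=(q-1)\log\frac1{a_j}-q\log\frac{b_j}{a_j}\geq(q-1)\gamma l-q\,\frac{b_j}{a_j}&&\text{if }a_j<r^\gamma.
\end{align*}
Use the second line when $a_j<r^\gamma$ and the first line otherwise. Taking expectations, averaging over $j$ and applying (\ref{eq:upper}), we get, for large $n$,
\[
\pi\,\bigl((q-1)\gamma l+\log Z_l\bigr)\leq\tau l+\log Z_l+O(1).
\]
By Corollary \ref{cor:easy}, the right side is $o(l)$, while the coefficient of $\pi$ is $((q-1)\gamma-\tau)l+o(l)$. The lemma follows.
\end{proof}

\subsection{A peak determines the position}

The next lemma holds for any finite measure $\lambda$ on $\R$.

\begin{lem}\label{lem:saw}
Let $0<\varepsilon<1/2$ and $0<\delta\leq r$. Let $\eta$ be a probability measure on $[0,1)$ such that
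\[
\eta([\xi-r,\xi+r])\geq11r/\varepsilon\quad\text{for some }\xi\in[\varepsilon,1-\varepsilon].
\]
Let $J_1,J_2$ be half-open intervals with $\lambda(J_1)\geq\lambda(J_2)>0$ and $\dw(\lambda^{J_i},\eta)\leq\delta$ for $i=1,2$. Suppose that $h=S_{J_1}\circ S_{J_2}^{-1}$ satisfies $|h(x)-x-s|\leq\delta$ on $[0,1]$, where $|s|\leq r$. Then $|s|\leq\delta/r$.
\end{lem}

\begin{proof}
The hypothesis on $\eta$ forces $r\leq\varepsilon/11$. Suppose first that $s>0$. Let $\phi$ rise linearly from $0$ to $4r$ on $[\xi-2r-\varepsilon/2,\ \xi-2r]$, fall linearly to $0$ on $[\xi-2r,\ \xi+2r]$, and vanish elsewhere. Its non-zero slopes are $8r/\varepsilon$ and $-1$, so it is $1$-Lipschitz. The difference $\phi(x+s)-\phi(x)$ is at most $8rs/\varepsilon$ everywhere, and equals $-s$ on $[\xi-r,\xi+r]$. Hence
\begin{equation}\label{eq:drop}
\int\bigl(\phi(x+s)-\phi(x)\bigr)\,d\eta(x)\leq\frac{8rs}\varepsilon-\frac{11rs}\varepsilon=-\frac{3rs}\varepsilon.
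\end{equation}

The support of $\phi$ lies in $(2r,1-2r)\subset h([0,1))$, so $\phi\circ S_{J_1}$ vanishes outside $J_1\cap J_2$. Therefore
\[
\lambda(J_1)\int\phi\,d\lambda^{J_1}=\int\phi\circ S_{J_1}\,d\lambda=\lambda(J_2)\int\phi\circ h\,d\lambda^{J_2}.
\]
Since $\phi\geq0$ and $\lambda(J_1)\geq\lambda(J_2)$, it follows that
\[
\int\phi\,d\eta-\delta\leq\int\phi\,d\lambda^{J_1}\leq\int\phi\circ h\,d\lambda^{J_2}\leq\int\phi(x+s)\,d\eta(x)+2\delta.
\]
Together with (\ref{eq:drop}), this gives $s\leq\varepsilon\delta/r$. If $s<0$, use $\phi(2\xi-x)$ in place of $\phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Fix $\gamma$ with $\tau/(q-1)<\gamma<1$, and let $0<\varepsilon<1/2$. Choose $r=2^{-l}$ so small that $r^\gamma\geq11r/\varepsilon$ and the upper limit in Lemma \ref{lem:peak} is less than $\varepsilon$. Let $L\geq1$ be an integer and put $\delta=2^{-L}r$. By Lemmas \ref{lem:match} and \ref{lem:peak}, for large $n$ the event
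\[
\mathcal G=\Bigl\{\xi\in[\varepsilon,1-\varepsilon],\ \ \rho^W([\xi-r,\xi+r])\geq\frac{11r}\varepsilon,\ \ \dw(\rho^W,\lambda^{g_uW})\leq\delta,\ \ |W|\leq\frac1n\Bigr\}
\]
has probability at least $1-4\varepsilon$. Let $T$ be $\log g_u'(Y)$ rounded down to a multiple of $1/n$. Since $T=-n+O(1)$, we have $H(T)=O(\log n)$.

Fix the values of $Y,t,\xi,T$. Put $k=\lfloor t\rfloor$ and $w=2^T|W|\asymp2^{-n-k}$. Call a word $u$ {\it admissible} if it gives this value of $T$ and makes $\mathcal G$ occur. For such a word, $g_u'=2^T(1+O(1/n))$ on $W$ by Lemma \ref{lem:dist}. So the endpoints of $g_uW$ are
\[
g_uY-\xi w+O(w/n)\qquad\text{and}\qquad g_uY+(1-\xi)w+O(w/n).
\]
Let $u_1,u_2$ be admissible, put $J_i=g_{u_i}W$, and number them so that $\lambda(J_1)\geq\lambda(J_2)$. Put $s=(g_{u_2}Y-g_{u_1}Y)/w$. If $|s|\leq r$, then $S_{J_1}\circ S_{J_2}^{-1}(x)=x+s+O(1/n)$ on $[0,1]$. For large $n$, Lemma \ref{lem:saw} with $\eta=\rho^W$ then gives $|s|\leq2^{-L}$.

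Thus, in any interval of length $rw$, the points $g_uY$ with $u$ admissible form a set of diameter at most $2^{-L}w$. Such a set meets $O(1)$ elements of $\D_{n+k+L}$. Consequently, on $\mathcal G$, the values of $Y,t,\xi,T$ and $X_{n+k}$ leave only $O(1/r)$ possibilities for $X_{n+k+L}$. Outside $\mathcal G$ there are at most $2^L$ possibilities.

Conditioning on whether $\mathcal G$ occurs costs at most one bit. Averaging over $(t,\xi)$, which is independent of $(u,Y)$, we obtain
\begin{equation}\label{eq:count}
\frac1m\sum_{k=0}^{m-1}H(X_{n+k+L}\mid X_{n+k},Y,T)\leq l+O(1)+4\varepsilon L.
\end{equation}
The numbers $e_k=H(X_{n+k}\mid Y,T)$ satisfy $0\leq e_{k+1}-e_k\leq1$. So the sum in (\ref{eq:count}) equals
\[
\sum_{k=0}^{m-1}(e_{k+L}-e_k)=\sum_{i=0}^{L-1}(e_{m+i}-e_i)\geq L(e_m-e_0-L).
\]
Also $H(X_N\mid X_n,Y)\leq e_m-e_0+H(T)$. Hence
\[
\limsup_{n\to\infty}\frac1mH(X_N\mid X_n,Y)\leq\frac{l+O(1)}L+4\varepsilon.
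\]
Let $L\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Avoiding the exceptional intervals}

\begin{lem}\label{lem:avoid}
Suppose that $\tau<\alpha_\infty q$. For each $n$, let $\zeta$ be a finite-valued random variable with $\MI(\zeta;Y)=o(n)$. Let $F_\zeta$ be a set determined by $\zeta$ and covered by four elements of $\D_n$. Then $\PP(Y\in F_\zeta)\to0$.
\end{lem}

\begin{proof}
We may assume that $F_\zeta$ is a union of four elements of $\D_n$. Let $\kappa$ be the probability vector $(\nu(J)^q/Z_m)_{J\in\D_m}$. For $I\in\D_n$, Lemma \ref{lem:local} (i) and Corollary \ref{cor:easy} give
\[
\sum_{J\subset I}\kappa(J)=O\Bigl(\frac{Z_{m-n}}{Z_m}\Bigr)\nu(3I)^q\leq2^{-(\alpha_\infty q-\tau)n+o(n)},
\]
uniformly in $I$. So, under the product of the law of $\zeta$ with $\kappa$, the event $\{J\subset F_\zeta\}$ has probability at most $2^{-(\alpha_\infty q-\tau)n+o(n)}$. The relative entropy of the law of $(\zeta,Y_m)$ with respect to this product is
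\[
\MI(\zeta;Y_m)+\sum_{J\in\D_m}\rho(J)\log\frac{\rho(J)}{\nu(J)^q}+\log Z_m.
\]
This is $o(n)$ by (\ref{eq:gibbs}) and Lemma \ref{lem:tilt} (ii). Now apply (\ref{eq:event}).
\end{proof}

\subsection{The formula for the spectrum and the dichotomy}

We now assume all the hypotheses of Theorem \ref{thm:main}.

\begin{proof}[Proof of (\ref{eq:formula})]
By Corollary \ref{cor:easy}, we may assume $\tau<q-1$ and $\tau<\alpha_\infty q$, and we must show $\tau\geq\wtau$. Take $R$ as in Lemma \ref{lem:sep}. By Lemma \ref{lem:tilt} (i), (\ref{eq:Xn}) and Theorem \ref{thm:rigid},
\begin{equation}\label{eq:little}
\begin{split}
H(u\mid X_n)-H(u\mid X_N,Y)&=\MI(u;Y\mid X_n)+\MI(u;X_N\mid X_n,Y)\\
&\leq\MI(u;Y)+H(X_n\mid u)+H(X_N\mid X_n,Y)=o(n).
\end{split}
\end{equation}

Draw a second word $v$ from the conditional law of $u$ given $(X_N,Y)$, conditionally independently of $u$. Then $(v,X_N,Y)$ and $(u,X_N,Y)$ have the same law. In particular, $g_uY$ and $g_vY$ both lie in the interval $X_N$, so almost surely
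\begin{equation}\label{eq:either}
u=v\qquad\text{or}\qquad Y\in F_{u,v}.
\end{equation}
By (\ref{eq:Xn}), $H(v\mid u)\leq H(v\mid X_n)+O(1)$. By conditional independence, $H(v\mid u,Y)\geq H(v\mid X_N,Y)$. So (\ref{eq:little}), applied to $v$, gives
\[
\MI(u,v;Y)=\MI(u;Y)+H(v\mid u)-H(v\mid u,Y)=o(n).
\]

Apply Lemma \ref{lem:avoid} to $\zeta=(u,v)$, with $F_\zeta=F_{u,v}$ if $u\neq v$ and $F_\zeta=\emptyset$ otherwise. By (\ref{eq:either}), $\PP(u\neq v)\to0$. Since $\log|\Omega_n|=O(n)$, Fano's inequality yields
\[
H(u\mid X_N,Y)=H(u\mid X_N,Y,v)\leq H(u\mid v)=o(n).
\]
Now (\ref{eq:little}) gives $H(u\mid X_n)=o(n)$, and Lemma \ref{lem:tilt} (iii) gives $\tau\geq\wtau$.
\end{proof}

\begin{proof}[Proof that (I) or (II) holds]
Let $E=\{q>1:\tau(q)=\alpha_\infty q\}$. By (\ref{eq:formula}), $\tau(q)=\min\{\wtau(q),q-1\}$ outside $E$. So (I) holds if $E$ is empty.

Suppose that $E$ is not empty. We have $\alpha_\infty>0$ by Lemma \ref{lem:local} (ii). Every $q\in E$ satisfies $\alpha_\infty q\leq q-1$. Hence $\alpha_\infty<1$ and
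\[
q_0:=\inf E\geq\frac1{1-\alpha_\infty}>1.
\]
The function $\tau(q)/q$ is continuous and at most $\alpha_\infty$. It is non-decreasing, because $\ell^q$ norms do not increase with $q$. Therefore $E=[q_0,\infty)$, and (II) holds with $\alpha=\alpha_\infty$.
\end{proof}

\subsection{The two cases exclude each other}

\begin{proof}[Proof that (I) and (II) cannot both hold]
Suppose that both hold. Since $\alpha<1$, we then have $\wtau(q)=\alpha q$ for all large $q$. Put
\[
x_u=p_u\|A_u\|^{2\alpha},\qquad M_k(q)=\sum_{|u|=k}x_u^q.
\]
By Lemma \ref{lem:dist}, $x_{uv}\asymp x_ux_v$, so $M_{j+k}(q)\asymp M_j(q)M_k(q)$. For large $q$, the exponential growth rate of $M_k(q)$ is $\Psi_q(\alpha q)=0$. Fekete's lemma, applied in both directions, gives $M_k(q)\asymp1$ uniformly in $k$.

Fix such a large $q$. For every $k$ there is a word $u$ of length $k$ with
\[
x_u\geq M_k(q+1)/M_k(q)\asymp1.
\]
Since $|\I|\geq2$, we can form $k$ distinct words by changing one letter of $u$. Each of these words $u'$ has $x_{u'}\asymp x_u$, as we see by splitting it before and after the changed letter. Hence $M_k(q)\geq ck$ with $c>0$ independent of $k$. This contradicts $M_k(q)\asymp1$ and completes the proof of Theorem \ref{thm:main}.
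\end{proof}

\end{document}
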